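\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Cauchy matrices and points on a rational normal curve]{Cauchy matrices and the equations for points on a rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Caminata, Giansiracusa, Moon, and Schaffler wrote down equations satisfied by $n$ points on a rational normal curve in $\PP^d$. They proved that, for $d=3$ or $n=d+4$, every non-degenerate solution is a limit of such configurations, and they conjectured that this is true for all $d$ and $n$. We give a short proof of their theorem by linear algebra. It makes no distinction between dimensions, so it proves the conjecture too. The idea is that the coordinate matrix of a solution is either a Cauchy matrix or is glued from smaller solutions, and that gluing preserves limits of Cauchy matrices. We also give a direct proof of their theorem on conics.
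\end{abstract}

\maketitle

\section{Introduction}

If points on a rational normal curve in $\PP^d$ are projected to a plane from $d-2$ of their number, the images lie on a conic. This paper is about the converse. Let $U_{d,n}\subseteq(\PP^d)^n$ be the set of $n$-tuples of distinct points on a rational normal curve. Its Zariski closure $V_{d,n}$, with the reduced structure, is the \emph{Veronese compactification} studied by Caminata, Giansiracusa, Moon, and Schaffler in~\cite{CGMS18}. We show that a configuration spanning $\PP^d$ belongs to $V_{d,n}$ as soon as all of these plane projections lie on conics. This is the geometric content of the main result of~\cite{CGMS18} for $d\ge3$, and of the conjecture that accompanies it.

\subsection{Results and proof outlines}

The ground field $\Bbbk$ is algebraically closed, of any characteristic. We write $[n]=\{1,\ldots,n\}$, and $\binom{[n]}{m}$ for the set of its $m$-element subsets. Configurations are denoted $\bp=(p_1,\ldots,p_n)$, and we always assume $d\ge2$ and $n\ge d+4$. Conics may be singular or non-reduced, and the parts of a partition are nonempty.

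The results of~\cite{CGMS18} are summarized there in two theorems, and we prove both in full. The first, \cite[Theorem 1.1]{CGMS18}, concerns conics. Let $M$ be the $6\times n$ matrix whose $i$-th column lists the quadratic monomials in the coordinates of $p_i\in\PP^2$, and let $\phi_I$ be its minor on the columns $I\in\binom{[n]}{6}$.

\begin{theorem}\label{thm:conics}
Let $n\ge6$.
\begin{enumerate}
\item The $\binom n6$ determinants $\phi_I$ define $V_{2,n}$ as a scheme.
\item The $\phi_I$ with $I\in\cT\subseteq\binom{[n]}{6}$ define $V_{2,n}$ as a set if and only if, for every partition of $[n]$ into six parts, some member of $\cT$ meets every part. In that case $|\cT|\ge\frac{2}{n-4}\binom n6$.
\item The variety $V_{2,n}$ is Cohen--Macaulay and normal. It is Gorenstein exactly when $n=6$.
\end{enumerate}
\end{theorem}

For (1) and (3), one dimension count gives irreducibility and the expected codimension. A second count, with the Jacobian criterion, gives smoothness in codimension one. The Eagon--Northcott theorem does the rest.

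Now let $d\ge3$. Let $Y_{d,n}\subseteq(\PP^d)^n$ be the scheme of degenerate configurations, defined by the maximal minors of the $(d+1)\times n$ coordinate matrix. Let $W_{d,n}$ be the scheme defined by the Gale transforms of the $\phi_I$, which we recall in Definition~\ref{def:W}.

\begin{theorem}\label{thm:main}
For all $d\ge3$ and $n\ge d+4$:
\begin{enumerate}
\item $V_{d,n}\cup Y_{d,n}\subseteq W_{d,n}$ as schemes;
\item $V_{d,n}\cup Y_{d,n}=W_{d,n}$ as sets.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{CGMS18}, where (2) is obtained for $d=3$ or $n=d+4$. The remaining cases are \cite[Conjecture 4.23]{CGMS18}.

To prove (2), write a non-degenerate point of $W_{d,n}$ as the columns of a matrix $[\Id\,|\,A]$. If $A$ has no zero entry, the equations say that its entrywise reciprocal has rank at most two. Thus $A$ is a Cauchy matrix, and Cauchy matrices give points of $V_{d,n}$. If $A$ has a zero entry, a shortest path argument puts it in the form
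\[
A=\begin{pmatrix}A_1&uv\\0&A_2\end{pmatrix},
\]
with $u$ a column and $v$ a row. By induction the two overlapping pieces of $A$ are limits of Cauchy matrices, and a one-line formula then shows that $A$ is such a limit too. No algebraic geometry is used beyond Zariski closure and the fact that a conic through three collinear points contains their line.

\subsection{Background and context}

The proof of Theorem~\ref{thm:main}(2) in~\cite{CGMS18} rests on a description of the non-degenerate points of $V_{d,n}$ in terms of quasi-Veronese curves, obtained from Kontsevich's space of stable maps and a lemma of Artin. The case $n=d+4$ then uses Goppa's theorem and an analysis of the Gale transform at special configurations. The case $d=3$ further needs an enumeration of the ways in which points can sit on a degenerate twisted cubic. None of these ingredients appears below. We know of no other proof of the theorem and of no earlier proof of the conjecture.

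Several of our ideas have precedents. The bracket form of the equations in Proposition~\ref{prop:W} is due to Caminata and Schaffler~\cite[\S4]{CS21}. The link between Cauchy matrices and rational normal curves is classical. It appears in coding theory as a description of generalized Reed--Solomon codes~\cite{RS85,RL89}, and in Landsberg's variants of Castelnuovo's Lemma~\cite{Lan99}. The block form above is the $2$-sum of matroid theory, and shortening a path by pivoting is a standard device in that subject~\cite{Tru92}. Our Lemma~\ref{lem:split} was suggested by the known theorem that a $3$-connected matroid with no minor $M(K_4)$, $\mathcal W^3$, $Q_6$, or $P_6$ is uniform (see~\cite{Oxl11,CO03}); in each of these four matroids the six points fail to lie on a conic. We prove the lemma directly and use no matroid theory.

For conics the gain is more modest. The original proof of normality used stable maps. Caminata, Moon, and Schaffler~\cite{CMS23} removed these and generalized the result to hypersurfaces, by comparing the determinantal scheme with an incidence scheme; see also~\cite{ARS25}. Like them, we deduce reducedness from the Cohen--Macaulay property, but we dispense with the incidence scheme and the comparison. Our arguments for the Gorenstein property and for the criterion in Theorem~\ref{thm:conics}(2) are essentially those of~\cite{CGMS18}. The numerical bound is Sterboul's (see~\cite[\S1.4]{BT09}), and we include a proof.

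\section{Rational normal curves, Cauchy matrices, and their limits}\label{sec:cauchy}

In this section we set up our supply of points of $V_{d,n}$. Limits of Cauchy matrices give such points, see Lemma~\ref{lem:cauchy}, and two such limits can be glued to form a third, see Lemma~\ref{lem:glue}.

If a matrix $A=(a_{ij})$ has no zero entry, we write $A^\circ=(1/a_{ij})$.

\begin{definition}
A matrix $A$ is a \emph{Cauchy matrix} if it has no zero entry and $A^\circ$ has rank at most two. A \emph{Cauchy limit} is a matrix in the Zariski closure of the set of Cauchy matrices of its size.
\end{definition}

Permuting or rescaling rows and columns preserves Cauchy limits. So does appending a zero row: append $t$ times the first row to a Cauchy matrix and let $t\to0$. The same goes for a zero column.

For a $(d+1)\times(n-d-1)$ matrix $A$ with no zero column, let $\bp(A)\in(\PP^d)^n$ be the configuration given by the columns of $[\Id\,|\,A]$.

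\begin{lemma}\label{lem:cauchy}
If such a matrix $A$ is a Cauchy limit, then $\bp(A)\in V_{d,n}$.
\end{lemma}

\begin{proof}
The Cauchy matrices are the matrices $(1/\ell_i(y_j))$, where $\ell_0,\ldots,\ell_d$ are linear forms on $\Bbbk^2$ and the $y_j\in\Bbbk^2$ are vectors at which none of them vanishes. Since $V_{d,n}$ is closed, we may assume that $A$ has this form with the $\ell_i$ and $y_j$ general. The products $\prod_{k\ne i}\ell_k$ are then a basis of the binary forms of degree $d$, so they embed $\PP^1$ in $\PP^d$ as a rational normal curve. This embedding sends the zero of $\ell_i$ to the $i$-th coordinate point and $y_j$ to the $j$-th column of $A$. Hence $\bp(A)\in U_{d,n}$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $u$ be a column vector and $v$ a row vector. If $[A_1\,|\,u]$ and $\left[\begin{smallmatrix}v\\A_2\end{smallmatrix}\right]$ are Cauchy limits, then so is
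\[
A=\begin{pmatrix}A_1&uv\\0&A_2\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The matrix $A$ depends polynomially on the two given matrices, so we may assume that both are Cauchy matrices. The column space of $[A_1^\circ\,|\,u^\circ]$ is then spanned by $u^\circ$ and one more vector, and similarly for the row space of the reciprocal of the second matrix. Thus
\[
A_1^\circ=u^\circ a+bc,\qquad A_2^\circ=fv^\circ+gh
\]
for some columns $b,f,g$ and rows $a,c,h$. These formulas continue to define a pair of Cauchy matrices when $(c,g)$ varies in an open set, so we may also assume that $c$ and $g$ have no zero entry. For $t\ne0$ the matrix
\[
B(t)=\begin{pmatrix}u^\circ&b\\f&t^{-1}g\end{pmatrix}
\begin{pmatrix}a&v^\circ\\c&th\end{pmatrix}
=\begin{pmatrix}A_1^\circ&u^\circ v^\circ+t\,bh\\fa+t^{-1}gc&A_2^\circ\end{pmatrix}
\]
has rank at most two, and for general $t$ it has no zero entry. So $B(t)^\circ$ is a Cauchy matrix for general $t$. Its entries are rational functions of $t$ that are regular at $t=0$, and its value there is $A$.
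\end{proof}

\section{The case of conics}\label{sec:conics}

Here we prove Theorem~\ref{thm:conics}. This section is independent of the others. Let $W_{2,n}\subseteq(\PP^2)^n$ be the scheme defined by all the $\phi_I$. Its points are the configurations at which $M$ has rank at most five, that is, those lying on a conic.

\subsection{The equations and their geometry}

We use Serre's criterion for normality and the following theorem of Eagon and Northcott~\cite{EN62}; see also \cite[Chapter~2]{BV88}.

\begin{theorem*}
Let $R$ be a regular local ring, and let $\mathfrak a\ne R$ be the ideal of maximal minors of an $a\times b$ matrix over $R$, where $a\le b$. Then $\mathfrak a$ has codimension at most $b-a+1$. If equality holds, then $R/\mathfrak a$ is Cohen--Macaulay and has a free resolution of length $b-a+1$ whose last term has rank $\binom{b-1}{a-1}$. This resolution is minimal if the entries of the matrix are non-units.
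\end{theorem*}

Recall also that a Cohen--Macaulay quotient of $R$ is Gorenstein if and only if the last term of its minimal free resolution has rank one \cite[Corollary~21.16]{Eis95}.

\begin{proof}[Proof of Theorem~\ref{thm:conics}(1) and (3)]
The configurations on smooth conics form a set of dimension at most $n+5$ with closure $V_{2,n}$. Those on a pair of lines form a closed set of dimension at most $n+4$. By the theorem above, every component of $W_{2,n}$ has dimension at least $2n-(n-5)=n+5$. Hence $W_{2,n}$ equals $V_{2,n}$ as a set, has pure dimension $n+5$, and is Cohen--Macaulay.

Let $Z$ consist of the configurations that have at most four distinct points, or that lie on two (possibly equal) lines both passing through one of the $p_i$. These two loci have dimensions at most $8$ and $2+2+(n-1)=n+3$, so $Z$ has codimension at least two in $W_{2,n}$. We claim that $W_{2,n}$ is smooth at every point $\bp\notin Z$.

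A conic through $\bp$ is smooth at each $p_i$, since $\bp\notin Z$. It is also unique. Indeed, two conics through five distinct points share a line, so $\bp$ would be supported on a line and one more point, and would lie in $Z$. Thus $M$ has rank five at $\bp$; say its first five columns are independent. For $j>5$, the minor $\phi_{[5]\cup\{j\}}$ involves only $p_1,\ldots,p_5,p_j$. As a function of $p_j$ alone it is the equation of the conic, so its derivative with respect to $p_j$ is nonzero. These $n-5$ minors therefore have independent differentials at $\bp$, which proves the claim.

By Serre's criterion $W_{2,n}$ is normal. In particular it is reduced, so it equals $V_{2,n}$ as a scheme.

Finally, $V_{2,6}$ is a hypersurface, hence Gorenstein. For $n\ge7$, work in affine coordinates near the configuration with all $p_i=[1:0:0]$. One row of $M$ consists of ones. Subtracting the first column from the others shows that $V_{2,n}$ is locally defined by the maximal minors of a $5\times(n-1)$ matrix vanishing at this configuration. The minimal resolution then ends with a module of rank $\binom{n-2}{4}>1$, so $V_{2,n}$ is not Gorenstein.
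\end{proof}

\subsection{Subsets of the equations}

\begin{proof}[Proof of Theorem~\ref{thm:conics}(2)]
Suppose that the $\phi_I$ with $I\in\cT$ define $V_{2,n}$ as a set, and let $I_1\sqcup\cdots\sqcup I_6=[n]$. Choose points $q_1,\ldots,q_6$ not on a conic and put $p_i=q_j$ for $i\in I_j$. Then $\phi_I(\bp)\ne0$ for some $I\in\cT$, and this $I$ meets every part.

Conversely, suppose that $\cT$ has the partition property and $\bp\notin V_{2,n}$. Choose a basis of $\Bbbk^6$ among the columns of $M$, and let $I_j$ index the columns whose last nonzero coordinate in this basis is the $j$-th. If $I\in\cT$ meets every $I_j$, then the columns in $I$ form an invertible triangular matrix, up to order. So $\phi_I(\bp)\ne0$.

For the bound, fix $S\in\binom{[n]}{4}$ and join $i,j\in[n]\setminus S$ when $S\cup\{i,j\}\in\cT$. The partitions having the elements of $S$ as singleton parts show that this graph is connected, so it has at least $n-5$ edges. Summing over $S$ gives $15|\cT|\ge(n-5)\binom n4$, which is the stated inequality.
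\end{proof}

\section{Higher dimensions}\label{sec:higher}

We now prove Theorem~\ref{thm:main}. We first read the equations of $W_{d,n}$ as a condition on plane projections, see Proposition~\ref{prop:W}. We then show that this condition splits a matrix at any zero entry, see Lemma~\ref{lem:split}, and conclude by induction.

\subsection{The equations and plane projections}

For six vectors in $\Bbbk^3$, the determinant $\phi$ of their quadratic monomials has the classical expression \cite[Example~3.4.3]{Stu08}
\begin{equation}\label{eq:phi}
\pm\phi=|123||145||246||356|-|124||135||236||456|,
\end{equation}
where $|ijk|$ is the determinant of the indicated vectors. The following is \cite[Definitions 4.13 and 4.16]{CGMS18}.

\begin{definition}\label{def:W}
Let $J\in\binom{[n]}{d+4}$, identified with $[d+4]$ in increasing order, and let $I\in\binom J6$. Write the right side of~\eqref{eq:phi} with the elements of $I$ in place of $1,\ldots,6$. Replace each bracket $|ijk|$ by $(-1)^{i+j+k+d+1}$ times the maximal minor of the coordinate matrix of $(\PP^d)^n$ on the columns $J\setminus\{i,j,k\}$. Call the result $\psi_{I,J}$. The scheme $W_{d,n}$ is defined by all the $\psi_{I,J}$.
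\end{definition}

\begin{definition}
A finite list of vectors in a vector space $E$ satisfies the \emph{conic condition} if, for every subspace $N\subseteq E$ of codimension three spanned by some of the vectors, there is a nonzero quadratic form on $E/N$ vanishing at the images of all of them. A matrix $A$ satisfies the conic condition if the columns of $[\Id\,|\,A]$ do.
\end{definition}

Zero vectors are allowed, and the condition is empty if $\dim E<3$. The conic condition passes from a matrix to its submatrices. Deleting a column only shortens the list. Deleting the $i$-th row amounts to dividing by the standard vector $e_i$, which is on the list, so every plane projection of the new list is one of the old.

\begin{proposition}\label{prop:W}
A configuration lies in $W_{d,n}$ if and only if vectors representing its points satisfy the conic condition.
\end{proposition}

\begin{proof}
Let $K=J\setminus I$, and for brevity label the elements of $I$ by $1,\ldots,6$. Taking complements in $I$ exchanges the two monomials in~\eqref{eq:phi}. Therefore
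\begin{equation}\label{eq:psi}
\pm\psi_{I,J}=|123K||145K||246K||356K|-|124K||135K||236K||456K|.
\end{equation}
To check the signs, note that both the sign in Definition~\ref{def:W} and the sign from moving the columns $K$ to the end of a minor are, up to a constant, products of signs attached to the three indices in the bracket. Each monomial has four brackets and contains each index twice, so these signs cancel.

If the $d-2$ vectors indexed by $K$ are dependent, then~\eqref{eq:psi} vanishes. Otherwise they span a subspace $N$ of codimension three, and $|ijkK|$ is the determinant of the images of the vectors $i,j,k$ in a suitable basis of $\Bbbk^{d+1}/N$. By~\eqref{eq:phi}, $\pm\psi_{I,J}$ is then the value of $\phi$ on the six images indexed by $I$. For fixed $K$, these values all vanish exactly when the matrix of quadratic monomials of all the images has rank at most five. That is, they vanish exactly when some nonzero quadratic form vanishes on all the images.
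\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A configuration in $U_{d,n}$ is represented, in suitable coordinates, by vectors $(1,t_i,\ldots,t_i^d)$ with the $t_i$ distinct. Identify linear forms on $\Bbbk^{d+1}$ with polynomials in $t$ of degree at most $d$. The forms vanishing on the $d-2$ vectors indexed by $K$ have the basis $x=F$, $y=tF$, $z=t^2F$, where $F=\prod_{k\in K}(t-t_k)$. The quadratic form $xz-y^2$ vanishes at all the vectors. So the $\psi_{I,J}$ vanish on $U_{d,n}$, and hence lie in the ideal of the reduced scheme $V_{d,n}$. By construction they also lie in the ideal of maximal minors, which defines $Y_{d,n}$.
\end{proof}

\subsection{Splitting at a zero entry}

\begin{lemma}[Splitting]\label{lem:split}
Let $A$ satisfy the conic condition. Suppose that $A$ has a zero entry, but no zero row or column. Then, after permuting rows and columns,
\[
A=\begin{pmatrix}A_1&G\\0&A_2\end{pmatrix},
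\]
where all four blocks are nonempty and $G$ has rank at most one.
\end{lemma}

\begin{proof}
Say $a_{hl}=0$. Let $R$ be the set of rows in which column $l$ is nonzero, and let $w_j\in\Bbbk^R$ be the part of column $j$ in these rows. Form a bipartite graph whose vertices are the rows outside $R$ and all the columns, joining row $i$ to column $j$ when $a_{ij}\ne0$. Let $P$ be the set of rows and $Q$ the set of columns in the connected component of row $h$. Place these rows and columns last.

The lower left block of $A$ is now zero. The blocks are nonempty, because $h\in P$, row $h$ is nonzero, $R$ is nonempty and disjoint from $P$, and the isolated vertex $l$ is not in $Q$. The upper right block $G$ vanishes outside the rows $R$. So it suffices to show that no two of the $w_j$ with $j\in Q$ are linearly independent.

Suppose otherwise, and take a path
\[
j_0,\ i_1,\ j_1,\ \ldots,\ i_k,\ j_k
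\]
of least possible length between two columns for which $w_{j_0}$ and $w_{j_k}$ are independent. By minimality the path has no chords, so $a_{i_sj_t}\ne0$ exactly when $t\in\{s-1,s\}$. Also $w_{j_s}=0$ for $0<s<k$, since a nonzero vector would be independent of $w_{j_0}$ or of $w_{j_k}$ and would give a shorter path.

Choose rows $\alpha,\beta\in R$ on which $w_{j_0}$ and $w_{j_k}$ remain independent, and delete all rows of $A$ except $\alpha,\beta,i_1,\ldots,i_k$. The conic condition still holds. Let $N$ be the span of the columns $j_1,\ldots,j_{k-1}$. For $0<s<k$, column $j_s$ is a combination of $e_{i_s}$ and $e_{i_{s+1}}$ with both coefficients nonzero. Hence the quotient by $N$ has the basis $e_\alpha,e_\beta,e_{i_1}$, and $e_{i_k}$ becomes a nonzero multiple of $e_{i_1}$. The images of $e_\alpha$, $e_\beta$, column $l$, $e_{i_1}$, column $j_0$, and column $j_k$ are thus the columns of a matrix
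\[
\begin{pmatrix}
1&0&*&0&x&x'\\
0&1&*&0&y&y'\\
0&0&0&1&*&*
\end{pmatrix},
\qquad xy'-x'y\ne0,
\]
in which every star is nonzero. The first three are distinct points on a line, so a conic through them contains that line. The last three are off the line and are not collinear. Hence no conic contains all six, a contradiction.
\end{proof}

\begin{example}
Projections from coordinate points alone would not suffice here. Let $A$ have the columns $e_1+e_2$, $e_2+e_3$, $e_3+e_4$, $e_4+e_1$. Projecting $\bp(A)\in(\PP^3)^8$ from a coordinate point leaves only five distinct points, and these lie on a conic. The proof above, with $l=1$, finds a path with $k=2$ whose middle column is $e_3+e_4$. Projecting from that point gives six points on no conic.
\end{example}

\subsection{The induction}

\begin{proposition}\label{prop:limit}
Every matrix satisfying the conic condition is a Cauchy limit.
\end{proposition}

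\begin{proof}
We use induction on the number of entries of the matrix $A$. A general matrix with one row or one column is a Cauchy matrix, so assume that $A$ has at least two of each. If $A$ has a zero row or column, delete it, apply the inductive hypothesis, and append it again.

Suppose that $A$ has no zero entry. Choose three rows and project from the standard vectors of all the other rows. A quadratic form vanishing at the three remaining standard vectors has the shape
\[
\lambda yz+\mu xz+\nu xy=xyz\left(\frac\lambda x+\frac\mu y+\frac\nu z\right).
\]
So the conic condition gives a linear relation among the three chosen rows of $A^\circ$. Thus $A^\circ$ has rank at most two, and $A$ is a Cauchy matrix.

In the remaining case Lemma~\ref{lem:split} applies. Since $G$ has rank at most one, $G=uv$, where $u$ is a column of $G$ and $v$ is a row of $G$ times a nonzero scalar. Up to this scalar, $[A_1\,|\,u]$ and $\left[\begin{smallmatrix}v\\A_2\end{smallmatrix}\right]$ are proper submatrices of $A$. They are Cauchy limits by induction, and so is $A$ by Lemma~\ref{lem:glue}.
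\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By part (1), it remains to show that every $\bp\in W_{d,n}\setminus Y_{d,n}$ lies in $V_{d,n}$. Both $V_{d,n}$ and the conic condition are preserved by $\PGL_{d+1}$ and by reordering the points. Since $\bp$ spans $\PP^d$, we may therefore assume that $\bp=\bp(A)$, where $A$ satisfies the conic condition by Proposition~\ref{prop:W}. Then $A$ is a Cauchy limit by Proposition~\ref{prop:limit}, and $\bp\in V_{d,n}$ by Lemma~\ref{lem:cauchy}.
\end{proof}

\end{document}
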